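# A short proof that the multiplicity of a plane holomorphic foliation is a bi-Lipschitz invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosas proved that the algebraic multiplicity of a singular holomorphic foliation on $(\mathbb C^2,0)$ is invariant under bi-Lipschitz equivalence. We give a short, elementary proof based on rescaling and winding numbers. The Lipschitz hypothesis is used only to apply the Arzelà–Ascoli theorem. The same proof therefore gives invariance under quasiconformal equivalences, and under equivalences differentiable at the singular point.

## 1. Introduction

A germ of holomorphic foliation with an isolated singularity at $0\in\mathbb C^2$ is generated by a holomorphic vector field $X$ with an isolated zero at $0$. Its *algebraic multiplicity* $\nu(X)$ is the degree of the *initial part* of $X$, the first nonzero homogeneous term of its Taylor series. An *equivalence* from $X$ to $Y$ is a homeomorphism between neighbourhoods of $0$ that fixes $0$ and maps the leaves of $X$ onto the leaves of $Y$. We make no assumption about orientations.

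**Theorem 1** (Rosas [R16, Theorem 1]). *Let $X$ and $Y$ be holomorphic vector fields with isolated zeros at $0\in\mathbb C^2$. If there is a bi-Lipschitz equivalence from $X$ to $Y$, then $\nu(X)=\nu(Y)$.*

### Previous results

Mattei asked whether $\nu$ is invariant under all equivalences. This is known under hypotheses on the foliations. Camacho, Lins Neto and Sad [CLS] proved it for generalized curves, and Câmara, Reis and Sampaio [CRS] treat larger classes and survey the problem. For arbitrary foliations, Rosas proved it for equivalences that are differentiable at $0$ together with their inverses [R09], for $C^1$ equivalences in any dimension [R10], and for bi-Lipschitz equivalences [R16].

The only earlier proof of Theorem 1 that I know is the one in [R16]. It modifies the equivalence until it maps a generic line into a generic line, and then applies a criterion proved in [R09]. The modification uses the Camacho–Sad separatrix theorem, the topology of resolutions of plane curves, hyperbolic geodesics, harmonic measure estimates, and separate arguments for hyperbolic and non-hyperbolic holonomy. That paper also has a second theorem, on projective holonomy, which is not treated here.

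### What is new

The proof below needs none of these tools and no blow-ups. It uses flow boxes, the Arzelà–Ascoli theorem, winding numbers and the Brouwer degree. It establishes the following more general statement, which to my knowledge is new.

**Theorem 2.** *Let $X$ and $Y$ be holomorphic vector fields with isolated zeros at $0\in\mathbb C^2$, and let $h$ be an equivalence from $X$ to $Y$. Suppose there are positive numbers $r_k,s_k\to0$ and a homeomorphism $H$ of $\mathbb C^2$ such that the maps*
$$h_k(z)=h(r_kz)/s_k$$
*satisfy $h_k\to H$ and $h_k^{-1}\to H^{-1}$ locally uniformly. Then $\nu(X)=\nu(Y)$.*

*Proof of Theorem 1 from Theorem 2.* Take $r_k=s_k=1/k$. The maps $h_k$ and $h_k^{-1}$ fix $0$ and have a common Lipschitz constant, and their domains eventually contain any given ball. By Arzelà–Ascoli, both converge locally uniformly along a subsequence. The two limits are inverse to each other. ∎

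Section 4 deduces the differentiable and quasiconformal cases in the same way.

### The idea

Write the initial parts of $X$ and $Y$ as $fP$ and $gQ$. Here $f,g$ are homogeneous polynomials, and $P,Q$ are homogeneous vector fields without zeros outside $0$. The limit $H$ is an equivalence from $P$ to $Q$, which forces $\deg P=\deg Q$.

The limit foliations do not see the factors $f$ and $g$. To recover them, we compare the image of a short step along $X$ with the vector $Y$. This gives a nowhere vanishing complex function on a sphere, and it has no winding because the sphere is simply connected. In the limit, this absence of winding says that $f$ and $g\circ H$ wind equally, up to sign. Hence $\deg f=\deg g$.

Rescaling bi-Lipschitz maps is a known device for tangent cones [S], and it also appears in [CRS]. Treating a reduced limit and its multiplicities separately parallels the approach to analytic sets described in [FS]. Step 2 below is a case of the topological invariance of the Milnor number [CLS], which we reprove.

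## 2. The chord function

From now on, the two vector fields in an equivalence are holomorphic and have no zeros outside $0$. They need not vanish at $0$, but leaves are always taken in the complement of $0$.

A *flow box* is a chart onto a bidisc in which the local leaves, or *plaques*, are the horizontal discs. A leaf meets a flow box in at most countably many plaques. So a connected subset of a leaf that lies in a flow box lies in a single plaque.

Call a continuous map $h$ *leafwise at $z$* if it sends a neighbourhood of $z$ in the plaque through $z$ into the plaque through $h(z)$. By the preceding remark and the connectedness of leaves, a homeomorphism fixing $0$ is an equivalence if and only if it and its inverse are leafwise at every point other than $0$. In particular, we may shrink neighbourhoods freely.

Write $\langle a,b\rangle=a_1\bar b_1+a_2\bar b_2$. Let $\varphi_X^\tau$ be the local complex flow of $X$, and let $w(\sigma)$ be the winding number of a loop $\sigma$ in $\mathbb C^*$. The *chord function* of a triple $(h,X,Y)$ is
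$$F(z,\tau)=\big\langle\, h(\varphi_X^\tau z)-h(z),\;Y(h(z))\,\big\rangle .$$

The first lemma expresses, uniformly, that a short chord of a leaf is not orthogonal to the leaf.

**Lemma 3.** *Let $h_k$ be an equivalence from $X_k$ to $Y_k$ for $k\in\mathbb N$, and let $h_\infty:W\to W'$ be a homeomorphism between open neighbourhoods of $0$. Suppose that $h_k\to h_\infty$ and $X_k\to X_\infty$ locally uniformly on $W$, and that $Y_k\to Y_\infty$ locally uniformly on $W'$. For $k\le\infty$, let $F_k$ be the chord function of $(h_k,X_k,Y_k)$. Put*
$$\Omega=\{z\in W\setminus\{0\}:\ X_\infty(z)\ne0,\ Y_\infty(h_\infty(z))\neq0\}.$$

*(a) The map $h_\infty$ is leafwise from $X_\infty$ to $Y_\infty$ at every point of $\Omega$.*

*(b) For each compact $K\subset\Omega$ there are $\varepsilon>0$ and $k_0\in\mathbb N$ such that $F_k(z,\tau)\ne0$ whenever $z\in K$, $0<|\tau|\le\varepsilon$ and $k_0\le k\le\infty$.*

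*Proof.* By compactness it suffices to work near one point $p\in\Omega$. Throughout, $k\le\infty$ is large.

In the target, choose affine unitary coordinates $(x,y)$ centred at $h_\infty(p)$ in which $Y_\infty(h_\infty(p))$ is horizontal. On a small bidisc $\{|x|\le r,\ |y|\le 3r\}$, independent of $k$, we can write
$$Y_k=a_k\cdot(1,\lambda_k),\qquad a_k\ne0,\quad |\lambda_k|<1 .$$
For $|c|<2r$, the solution of $dy/dx=\lambda_k(x,y)$ with $y(0)=c$ exists on $|x|<r$. The graphs of these solutions are the plaques of a flow box for $Y_k$ that contains $V=\{|x|<r,\ |y|<r\}$. For $q\in V$, let $u_k(q)$ be the parameter $c$ of the graph through $q$. By continuous dependence for differential equations, $u_k\to u_\infty$ locally uniformly on $V$.

If $q\ne q'$ lie on one graph, integrating $dy/dx$ along a segment gives $q'-q=\xi\cdot(1,\lambda)$ with $\xi\neq0$ and $|\lambda|<1$. Therefore
$$\langle q'-q,\,Y_k(q)\rangle=\xi\,\overline{a_k(q)}\,\big(1+\lambda\overline{\lambda_k(q)}\big)\ne0. \tag{1}$$

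Near $p$ we have $\varphi_{X_k}^\tau z=z+\tau X_k(z)+O(|\tau|^2)$, uniformly in $k$. So there are a neighbourhood $U$ of $p$ and $\varepsilon>0$, independent of $k$, with the following property. For $z\in U$ and $|\tau|\le\varepsilon$, the point
$$q_k(\tau)=h_k(\varphi_{X_k}^\tau z)$$
lies in $V$, and $\varphi_{X_k}^\tau z\ne z$ if $\tau\neq0$.

For finite $k$, the points $q_k(\tau)$ form a connected subset of a leaf, so $u_k(q_k(\tau))=u_k(q_k(0))$. Passing to the limit gives the same identity for $k=\infty$, which proves (a). Since $h_k$ is injective, $q_k(\tau)\ne q_k(0)$ for $\tau\neq0$. Thus (1) gives (b). ∎

**Lemma 4.** *Let $F$ be the chord function of an equivalence, and let $K=\{a\le|z|\le b\}$, with $0<a\le b$, be a shell in its domain. There are $\varepsilon>0$ and $\kappa\in\mathbb Z$ such that $F$ has no zeros on $K\times\{0<|\tau|\le\varepsilon\}$, and*
$$w\big(F(\gamma,\sigma)\big)=\kappa\, w(\sigma)$$
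*for every loop $(\gamma,\sigma)$ in this product.*

*Proof.* Lemma 3(b), applied to a constant sequence, gives $\varepsilon$. Fix $z_0\in K$. Since $K$ is simply connected, $(\gamma,\sigma)$ is freely homotopic in the product to the loop $(z_0,\varepsilon e^{i\theta})$ traversed $w(\sigma)$ times. Take $\kappa=w(F(z_0,\varepsilon e^{i\theta}))$. ∎

## 3. Proof of Theorem 2

The hypotheses are unchanged if we exchange $X$ with $Y$ and replace $h,H$ by their inverses. We use this symmetry several times.

The map $h_k$ is an equivalence between the vector fields
$$X_k(z)=r_k^{-\nu(X)}X(r_kz),\qquad Y_k(z)=s_k^{-\nu(Y)}Y(s_kz).$$
These converge locally uniformly on $\mathbb C^2$ to the initial parts $X_\infty$ and $Y_\infty$ of $X$ and $Y$. Factor out the greatest common divisor of the two components of each:
$$X_\infty=fP,\qquad Y_\infty=gQ .$$
The polynomials $f,g$ and the vector fields $P,Q$ are homogeneous, possibly of degree $0$. Coprime homogeneous polynomials in two variables have no common zero outside $0$, so $P$ and $Q$ have no zeros outside $0$. Since
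$$\nu(X)=\deg f+\deg P,\qquad \nu(Y)=\deg g+\deg Q,$$
it suffices to prove $\deg P=\deg Q$ and $\deg f=\deg g$.

Lemma 3 applies with $h_\infty=H$ and with the dense open set
$$\Omega=\{z\ne0:\ f(z)\ne0,\ g(H(z))\ne0\}.$$
We keep the notation $F_k$ of that lemma, and write $F$ for the chord function of $(H,P,Q)$.

### Step 1. $H$ is an equivalence from $P$ to $Q$.

Let $p\ne0$. In $\mathbb C^2\setminus\{0\}$, take flow boxes $U\ni p$ for $P$ and $V\supset H(U)$ for $Q$. Let $z\in U\cap\Omega$, and let $A\subset U$ and $B\subset V$ be the plaques through $z$ and $H(z)$.

The holomorphic functions $f|_A$ and $g|_B$ are not identically zero, so
$$N=\big(A\cap\{f=0\}\big)\ \cup\ H^{-1}\big(B\cap\{g=0\}\big)$$
is countable. Hence $A\setminus N$ is connected and dense in the disc $A$.

The set $E=(A\setminus N)\cap H^{-1}(B)$ contains $z$ and is closed in $A\setminus N$. It lies in $\Omega$, and multiplying a vector field by a nonvanishing function does not change its plaques. So Lemma 3(a) shows that $E$ is also open in $A\setminus N$. Thus $E=A\setminus N$, and $H(A)\subset B$ by continuity.

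The plaques that meet $\Omega$ have dense union in $U$. By continuity again, $H$ maps every plaque of $U$ into a plaque of $V$. So $H$ is leafwise at every $p\neq0$. By symmetry, so is $H^{-1}$.

### Step 2. $\deg P=\deg Q$.

Let $S$ be the unit sphere, and let $\simeq$ denote homotopy of maps $S\to\mathbb C^2\setminus\{0\}$. Put
$$v(z)=\varphi_P^\tau z-z=\tau P(z)+O(\tau^2),\qquad D(z)=H(z+v(z))-H(z).$$
Fix $\tau>0$ so small that $v\simeq P$ and that $\psi=F(\cdot,\tau)=\langle D,Q\circ H\rangle$ has no zeros on $S$. The latter is possible by Step 1 and Lemma 4. Then
$$H\circ P\ \simeq\ H\circ v\ \simeq\ D\ \simeq\ \psi\cdot(Q\circ H)\ \simeq\ Q\circ H .$$
The first homotopy comes from $P\simeq v$. The others are as follows, with $0\le t\le1$.

- The second is $H(tz+v(z))-H(tz)$. It never vanishes because $H$ is injective.
- The third is the linear homotopy. Its inner product with $Q\circ H$ is $\psi\cdot(1-t+t|Q\circ H|^2)\ne0$.
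- The fourth exists because $S$ is simply connected, so $\psi$ has a continuous logarithm.

The homeomorphism $H$ of $\mathbb C^2\setminus\{0\}$ has Brouwer degree $\pm1$. Hence $P$ and $Q$ have the same Brouwer degree.

The Brouwer degree of $P$ is $(\deg P)^2$. This is clear if $P$ is constant. Otherwise, the equations $P(z)=c$ for a regular value $c$ have no solutions at infinity. By Bézout's theorem they have $(\deg P)^2$ solutions, and each counts positively because $P$ is holomorphic. The same holds for $Q$, so $\deg P=\deg Q$.

### Step 3. Every loop $\gamma$ in $\Omega$ satisfies $|w(f\circ\gamma)|=|w(g\circ H\circ\gamma)|$.

Choose a shell $K$ containing $\gamma$. By Lemma 3(b), there is $\varepsilon>0$ such that $F_k(\gamma,\tau)$ is a loop in $\mathbb C^*$ for all $\tau\in(0,\varepsilon]$ and all large $k\le\infty$. By continuity, its winding number does not depend on $\tau$.

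For each large finite $k$, apply Lemma 4 to $h_k$, with $\sigma$ a sufficiently small positive constant. It shows that this winding number is zero. Now fix $\tau$ and let $k\to\infty$. Uniform convergence gives
$$w\big(F_\infty(\gamma,\tau)\big)=0\qquad(0<\tau\le\varepsilon). \tag{2}$$

The flow of $fP$ is a time change of the flow of $P$:
$$\varphi_{fP}^\tau z=\varphi_P^{T(z)}z,\qquad T(z)=\int_0^\tau f(\varphi_{fP}^tz)\,dt=\tau f(z)+O(\tau^2).$$
Since $Y_\infty=gQ$, it follows that
$$F_\infty(z,\tau)=\overline{g(H(z))}\;F(z,T(z)). \tag{3}$$

For small $\tau>0$, the loop $T\circ\gamma$ is small, avoids $0$, and has the same winding number as $f\circ\gamma$. By Step 1, Lemma 4 applies to $F$ and the loop $(\gamma,T\circ\gamma)$. Taking winding numbers in (3) and using (2), we obtain
$$0=-\,w(g\circ H\circ\gamma)+\kappa\,w(f\circ\gamma)\qquad\text{for some }\kappa\in\mathbb Z.$$
So $w(g\circ H\circ\gamma)$ is an integer multiple of $w(f\circ\gamma)$. By symmetry, $w(f\circ\gamma)$ is also an integer multiple of $w(g\circ H\circ\gamma)$, and the claim follows.

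### Step 4. $\deg f=\deg g$.

The polynomials $f$ and $g$ are, up to constants, products of linear forms. Let $p\ne0$ lie on a line along which $f$ vanishes with multiplicity $m\ge1$. Let $\gamma$ be a small circle centred at $p$ in a transverse complex line. Then $\gamma$ avoids $\{f=0\}$, and $w(f\circ\gamma)=m$.

Suppose $g(H(p))\ne0$. Then a sufficiently small $\gamma$ lies in $\Omega$ and has $w(g\circ H\circ\gamma)=0$, contradicting Step 3. So $g(H(p))=0$. By symmetry, $H$ maps $\{f=0\}\setminus\{0\}$ onto $\{g=0\}\setminus\{0\}$. It therefore gives a bijection between the connected components of these sets, which are punctured lines. It also follows that $\gamma$ lies in $\Omega$.

Let $n$ be the multiplicity of $g$ along the line through $H(p)$. Near $H(p)$, the function $g$ is a unit times the $n$-th power of a linear form. So, for small $\gamma$, the integer $n$ divides $w(g\circ H\circ\gamma)$, which equals $\pm m$ by Step 3. By symmetry $m$ divides $n$, so $m=n$. Summing over the lines gives $\deg f=\deg g$.

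Steps 2 and 4 give $\nu(X)=\nu(Y)$. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Two further consequences

**Corollary 5.** *Let $h$ be an equivalence between holomorphic vector fields $X$ and $Y$ with isolated zeros at $0\in\mathbb C^2$. Then $\nu(X)=\nu(Y)$ in each of the following cases:*

*(i) $h$ and $h^{-1}$ are differentiable at $0$ in the real sense;*

*(ii) $h$ is quasiconformal.*

Case (i) is the main theorem of [R09]. I have not found case (ii) in the literature.

*Proof.* (i) Apply Theorem 2 with $r_k=s_k=1/k$ and $H=dh_0$.

(ii) We use two standard facts. A quasiconformal map between domains of $\mathbb R^4$ is quasisymmetric on a small ball about each point, and the inverse of a quasisymmetric map is quasisymmetric [He, Chapters 10–11]. So, after shrinking, there is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that $u=h$ and $u=h^{-1}$ both satisfy
$$|u(a)-u(b)|\le\eta\!\left(\frac{|a-b|}{|a-c|}\right)|u(a)-u(c)|\qquad(a\ne c).$$

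Fix a unit vector $e$, and take $r_k=1/k$ and $s_k=|h(e/k)|$. Each of the maps $u=h_k^{\pm1}$ satisfies the same inequality, fixes $0$, and sends some unit vector $e'$ to a unit vector. Hence $|u(a)|\le\eta(|a|)$. Choosing $c\in\{0,e'\}$ with $|a-c|\ge\frac12$ gives
$$|u(a)-u(b)|\le\eta(2|a-b|)\,\big(1+\eta(|a|)\big).$$
By Arzelà–Ascoli, $h_k$ and $h_k^{-1}$ converge locally uniformly along a subsequence to mutually inverse maps. Theorem 2 applies. ∎
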